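\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[Sharp well-posedness classes for parabolic systems]{Weak solutions of parabolic equations and systems: sharp classes for existence and uniqueness, best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider parabolic equations whose elliptic part is given by sesquilinear forms on a Hilbert space $V$, with bound $M$ and coercivity constant $\nu$, that are only measurable in time. We find all Lebesgue exponents and power weights in time for which the Cauchy problem is well posed for every such equation. Without weight, well-posedness in $L^p(V)$ holds if and only if $|1-2/p|<\nu/M$, and uniqueness if and only if $p\ge 2M/(M+\nu)$. We compute the best constant in the $L^p$ estimate, prove a weak type estimate at the upper endpoint, and show that the optimal H\"older exponent of the fundamental solution is $\nu/(M+\nu)$. The same questions are settled for symmetric forms. The main tool is a two-weight inequality for the abstract heat operator, which shows that the best maximal $L^p$-regularity constant for positive self-adjoint operators is $p/(2\sqrt{p-1})$. Optimality in $p$ already occurs for scalar equations in one space dimension with a two-valued coefficient.
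\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V\subset H\subset V^\star$ be a Gelfand triple and let $\cB$ come from a measurable family of forms on $V$, with bound $M$ and coercivity constant $\nu$. By the work of Lions \cite{Lio}, the Cauchy problem for $\partial_t+\cB$ is well posed in $L^2(V)$. Auscher and Baadi \cite[Theorems 2.5 and 2.9]{AB} gave a very general form of this theorem. They allow a whole scale of source terms and represent all solutions by a fundamental solution. Their initial data belong to $H$ and their solutions have finite energy.

Something is known beyond finite energy. Following Gr\"oger \cite{Gro}, Disser, ter Elst and Rehberg \cite[Theorem 4.2]{DER} obtained well-posedness in $L^p(V)$ for $p$ close to $2$. They asked for upper and lower bounds on the admissible exponents in terms of $M$ and $\nu$, and pointed to the unknown constant of the autonomous problem as the obstacle \cite[Remark 4.4]{DER}. (See \cite{EGH} for recent quantitative bounds on autonomous constants.) Bechtel, Mooney and Veraar \cite{BMV} showed that no $p\neq2$ works for all ratios $M/\nu$, using non-symmetric coefficients in dimensions two and higher. Related counterexamples in one space dimension are due to Krylov \cite{Kry}, Dong and Li \cite{DL}, and Auscher, Egert and Kosmala \cite{AEK}. For differential operators, H\"older continuity in time with a small exponent is proved in \cite{ABES}, and rough initial data are treated by means of weighted tent spaces in \cite{Hou,AHLR}. To our knowledge, the following have not been determined for any ratio $M/\nu>1$:
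\begin{enumerate}
\item the exponents and power weights for which uniqueness holds,
\item those for which the problem is well posed, and the best constant in $L^p(V)$,
\item the optimal time regularity of the fundamental solution.
\end{enumerate}
We determine all three, endpoints included, for general forms and for symmetric forms.

The answer resembles the theory of the Beltrami equation. There, the critical exponent and the weak type estimate are due to Astala \cite{Ast}, and the lower endpoint is reached through weighted inequalities \cite{AIS,PV}. We follow this outline, with the maximal regularity operator in place of the Beurling transform. The new ingredient is the two-weight inequality of Lemma \ref{lem:key}. Our main examples adapt the staircase laminates of Faraco \cite{Far}. We also note that the condition $|1-2/p|<\nu/M$ is familiar from $p$-ellipticity \cite{CD}, where $p$ is an exponent in space rather than in time.

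\section{Summary of our results}

\subsection{Weak solutions and Cauchy problems}

Let $S$ be a positive, self-adjoint and boundedly invertible operator on a separable complex Hilbert space $H$ with norm $\|\cdot\|$. Let $V=D(S)$ with norm $\|S\cdot\|$ and let $V^\star$ be its anti-dual, so that $S:H\to V^\star$ is unitary. Let $I=(0,\fT)$ be bounded and $0<\nu<M$. We consider weakly measurable families $(B_t)_{t\in I}$ of sesquilinear forms on $V$ with
\begin{equation}\label{eq:ell}
|B_t(u,v)|\le M\|Su\|\,\|Sv\|,\qquad \re B_t(u,u)\ge\nu\|Su\|^2 .
\end{equation}
Thus $B_t(u,v)=\langle A(t)Su,Sv\rangle$ with $A(t)$ bounded on $H$, and we put $\cB=SA(t)S$. We treat two cases at once: the \emph{general case}, and the \emph{symmetric case} in which $A(t)$ is self-adjoint. Set
\[
\theta=\frac{\nu}{M}\ \text{ (general case)},\qquad \theta=\frac{2\sqrt{M\nu}}{M+\nu}\ \text{ (symmetric case)},
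\]
and
\[
p_-=\frac{2}{1+\theta},\qquad p_+=\frac{2}{1-\theta},\qquad \mu=\frac{\theta}{1+\theta}.
\]
In the general case, $p_\pm=2M/(M\mp\nu)$ and $\mu=\nu/(M+\nu)$. A property holds \emph{universally} if it holds for all $H$, $S$, $\fT$ and all families $(B_t)$ of the case under consideration, with $M$ and $\nu$ fixed.

Given $F\in L^1(I;V^\star)$ and $\psi\in V^\star$, a \emph{weak solution with data $(F,\psi)$} is a function $u\in L^1(I;V)$ such that $\partial_tu+\cB u=F$ and $u(0)=\psi$. This means that $u(t)=\psi+\int_0^t(F-\cB u)\dd s$ in $V^\star$. For $1\le p<\infty$ and $\sigma>-1$, let $X^{p,\sigma}\subset L^1(I;H)$ be the space with norm
\[
\|f\|_{p,\sigma}=\Big(\int_I\big\|t^{\frac{1-\sigma}{2}}f(t)\big\|^p\,\frac{\mathrm dt}{t}\Big)^{1/p}.
\]
Note that $X^{p,1-2/p}=L^p(I;H)$. The index $\sigma$ will be the regularity of the initial data.

\begin{thm}[Sharp classes]\label{thm:main}
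Let $1\le p<\infty$ and $\sigma>-1$, and consider weak solutions with $Su\in X^{p,\sigma}$.
\begin{enumerate}
\item Uniqueness holds universally if and only if $p\ge p_-$ and $\sigma\ge-2\mu$.
\item Unique solvability for all data $(Sf,0)$ with $f\in X^{p,\sigma}$ holds universally if and only if
\begin{equation}\label{eq:range}
p_-<p<p_+\qquad\text{and}\qquad\sigma>-2\mu .
\end{equation}
In that case $\|Su\|_{p,\sigma}\le C(M,\nu,p,\sigma)\|f\|_{p,\sigma}$.
\item Assume \eqref{eq:range}. Data $(F,\psi)$ admit a solution $u$ in this class if and only if the abstract heat equation $\partial_tu_0+S^2u_0=F$, $u_0(0)=\psi$, does. Then $\|Su\|_{p,\sigma}\simeq\|Su_0\|_{p,\sigma}$.
\end{enumerate}
\end{thm}

For $|\sigma|<1$, let $Y^{p,\sigma}$ be the space of $\psi\in V^\star$ for which $\|\psi\|_{Y^{p,\sigma}}=\|Se^{-tS^2}\psi\|_{p,\sigma}$ is finite. This is the real interpolation space $(V^\star,V)_{(1+\sigma)/2,p}$, and $Y^{2,0}=H$.

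\begin{cor}[Cauchy problem]\label{cor:data}
Assume \eqref{eq:range} and $\sigma<1$. For $f\in X^{p,\sigma}$ and $\psi\in Y^{p,\sigma}$, there is a unique weak solution with data $(Sf,\psi)$ and $Su\in X^{p,\sigma}$. If $\sigma=1-2/p$, the source may be $Sf+S^\beta g+h$, where
\[
g\in L^r(I;H),\quad \tfrac2p-1<\beta<1,\quad \tfrac1r=\tfrac1p+\tfrac{1-\beta}{2},\qquad h\in L^1(I;Y^{p,\sigma}).
\]
The norm $\|Su\|_{p,\sigma}$ is controlled by the sum of the norms of the data.
\end{cor}

The existence and uniqueness statement of \cite[Theorem 2.5]{AB} is the point $(p,\sigma)=(2,0)$, in view of the next remark.

\begin{rem}\label{rem:shift}
The inhomogeneous setting of \cite{AB} reduces to \eqref{eq:ell} with the same $M$ and $\nu$. Suppose that $S_0\ge0$ is self-adjoint, possibly not injective, and that
\[
|B_t(u,v)|\le M\|S_0u\|\|S_0v\|,\qquad \re B_t(u,u)+\kappa\|u\|^2\ge\nu\|S_0u\|^2 .
\]
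Take $\ell>0$ with $(M-\nu)\ell\ge\kappa$. Then $B_t+M\ell\langle\cdot,\cdot\rangle$ satisfies \eqref{eq:ell} with $S=(S_0^2+\ell)^{1/2}$, and one replaces $u$ by $e^{-M\ell t}u$.
\end{rem}

\begin{rem}
Lemma 4.3 of \cite{DER} asserts uniqueness in $L^p(I;V)$ for every $p>1$. Its proof uses accretivity of the operators $SA(t)S$ on $V^\star$, which does not follow from \eqref{eq:ell}. By Theorem \ref{thm:main} the assertion fails for $p<p_-$, and \eqref{eq:selfsim} below is an explicit counterexample for $p$ near $1$. This does not affect well-posedness for $p$ close to $2$.
\end{rem}

\subsection{Best constants and the upper endpoint}

For $1<p<\infty$ put
\[
\gamma_p=\Big|1-\frac2p\Big|,\qquad k_p=\sqrt{1-\gamma_p^2}=\frac{2\sqrt{p-1}}{p}.
\]
The operator $\cT=S^2(\partial_t+S^2)^{-1}$ is bounded on $L^p(\R;H)$ by de Simon's theorem \cite{dS}.

\begin{thm}[Best constants]\label{thm:const}\leavevmode
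\begin{enumerate}
\item For $1<p<\infty$, the norm of $\cT$ on $L^p(\R;H)$ is at most $p/(2\sqrt{p-1})$. Equality holds when $S^2$ is the Dirichlet Laplacian on $(0,1)$.
\item For $p_-<p<p_+$, the solution with data $(Sf,0)$ satisfies $\nu_p\|Su\|_{L^p(I;H)}\le\|f\|_{L^p(I;H)}$, where
\[
\nu_p=\begin{cases}\nu k_p-\gamma_p\sqrt{M^2-\nu^2}&\text{in the general case,}\\[2pt]
\frac{M+\nu}{2}\,k_p-\frac{M-\nu}{2}&\text{in the symmetric case.}\end{cases}
\]
This does not hold universally with any larger constant.
\end{enumerate}
\end{thm}

\begin{thm}[Upper endpoint]\label{thm:weak}
If $f\in L^r(I;H)$ for some $r>p_+$, the solution in $L^2(I;V)$ with data $(Sf,0)$ satisfies $Su\in L^{p_+,\infty}(I;H)$. It can happen that $Su\notin L^{p_+}(I;H)$, even if $f\in L^r(I;H)$ for all $r<\infty$.
\end{thm}

\subsection{Fundamental solution}

Let $\Gamma(t,s)$ be the fundamental solution of \cite{AB}. For $\psi\in H$, the function $\Gamma(\cdot,s)\psi$ is the solution of $\partial_tu+\cB u=0$ in $L^2((s,\fT);V)\cap C([s,\fT];H)$ with $u(s)=\psi$. The adjoints $\Gamma(t,s)^\star$ play the same role for $-\partial_s+\cB^\star$.

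\begin{thm}[Regularity and representation]\label{thm:fund}\leavevmode
\begin{enumerate}
\item For $0\le s'\le s<t\le t'\le\fT$,
\[
\|\Gamma(t',s')-\Gamma(t,s)\|_{\mathcal L(H)}\le C(M,\nu)\Big(\frac{|t'-t|+|s'-s|}{t-s}\Big)^{\mu}.
\]
Local H\"older continuity of $\Gamma(\cdot,0)\psi$ on $(0,\fT]$ does not hold universally with any exponent larger than $\mu$.
\item Let $p_-<p<p_+$ and $f\in L^p(I;H)$. The solution in $L^p(I;V)$ with data $(Sf,0)$ satisfies
\[
\langle u(t),\phi\rangle=\int_0^t\langle f(s),S\Gamma(t,s)^\star\phi\rangle\dd s
\]
for all $\phi\in V$ and $t\in\bar I$, and the integral converges absolutely.
\end{enumerate}
\end{thm}

The positive statements are proved in Sections \ref{sec:heat} and \ref{sec:par}, and their optimality in Section \ref{sec:opt}. The examples for $p_\pm$ and for the constants are differential operators. Those for $\mu$ are abstract, and we do not claim that $\mu$ is optimal among differential operators.

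\subsubsection*{\textbf{Notation}}
We write $\|\cdot\|_p$ for the $L^p$ norm in time of a scalar or $H$-valued function. Functions on $I$ are extended by zero.

\section{Abstract heat equations}\label{sec:heat}

The operator $\cT$ is the Fourier multiplier $S^2(i\tau+S^2)^{-1}$, a contraction on $L^2(\R;H)$. Its adjoint is obtained by reversing time. If $P_n=\one_{[0,n]}(S)$, then $P_n\cT$ is the convolution with the integrable kernel $\one_{t>0}S^2e^{-tS^2}P_n$. We call $f$ \emph{regular} if $f\in C_c^\infty(\R;P_nH)$ for some $n$. In this case
\begin{equation}\label{eq:reg}
v:=\cT f=Su,\qquad S^{-1}\partial_tu=f-v,
\end{equation}
where $u$ is smooth, vanishes near $-\infty$ and decays exponentially at $+\infty$.

\subsection{A two-weight inequality}

For $0\le w\in L^1(\R)$, let $\bar w(t,b)$ be the mean of $w$ over $(t,b)$, and let $w^*(t)=\sup_{b>t}\bar w(t,b)$. Then $w\le w^*$ almost everywhere, and the rising sun lemma of F.~Riesz \cite{Rie} gives
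\begin{equation}\label{eq:riesz}
s\,|\{w^*>s\}|=\int_{\{w^*>s\}}w\dd t,\qquad s>0 .
\end{equation}
We set $w/w^*=1$ where $w^*=0$.

\begin{lem}[Two-weight inequality]\label{lem:key}
Let $0\le w\in L^1(\R)\cap L^\infty(\R)$, $0<\beta\le1$ and $\eta=\beta(1-w/w^*)$. For all $f\in L^2(\R;H)$,
\[
\int_\R\|\cT f\|^2\,(1-\eta)\,(w^*)^\beta\dd t\le\int_\R\|f\|^2\,\frac{(w^*)^\beta}{1+\eta}\dd t .
\]
\end{lem}

\begin{proof}
Both weights are bounded, so we may assume that $f$ is regular and use \eqref{eq:reg}. We may also assume that $w\ne0$ is a right-continuous step function with compact support. Indeed, approximate $w$ in $L^1$ by uniformly bounded step functions $w_n\ge0$. By \eqref{eq:riesz}, $(w_n,w_n^*)\to(w,w^*)$ almost everywhere along a subsequence. The weights are continuous functions of this pair on $\{0\le w\le w^*\}$, so dominated convergence applies.

Let $P$ be the finite set of jumps of $w$, and let $b_*=\max P$. Then $w^*=0$ on $[b_*,\infty)$. For $t<b_*$, the function $b\mapsto\bar w(t,b)$ is monotone between jumps. Hence the set
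\[
P(t)=\{b\in P:\ b>t,\ \bar w(t,b)=w^*(t)\}
\]
is not empty. For $t<b$, define
\[
D(t,b)=\frac{\|S^{-1}(u(b)-u(t))\|^2}{b-t}+\|u(b)\|^2-\|u(t)\|^2,\qquad E(t,b)=\bar w(t,b)^\beta D(t,b).
\]
We have to show that $\int_\R Q\ge0$, where
\[
Q=(w^*)^\beta\Big(\frac{\|f\|^2}{1+\eta}-(1-\eta)\|v\|^2\Big).
\]

\smallskip
\noindent\textit{Step 1: $-\partial_tE(t,b)\le Q(t)$ if $t\notin P$ and $b\in P(t)$.}
Put $d=S^{-1}(u(b)-u(t))/(b-t)$ and $z=d+v$, all functions being evaluated at $t$. By \eqref{eq:reg},
\[
-\partial_tD=2\re\langle d+v,f-v\rangle-\|d\|^2=2\re\langle z,f\rangle-\|z\|^2-\|v\|^2 .
\]
Since $\|u(b)\|^2-\|u(t)\|^2\ge2\re\langle u(b)-u(t),u(t)\rangle$, we also have
\[
\frac{D}{b-t}\ge\|d\|^2+2\re\langle d,v\rangle=\|z\|^2-\|v\|^2 .
\]
Finally $\partial_t\bar w=(\bar w-w)/(b-t)$, so that $\partial_t\bar w^\beta=(w^*)^\beta\eta/(b-t)$ with $\eta\ge0$. Therefore
\[
-\partial_tE\le(w^*)^\beta\big(2\re\langle z,f\rangle-(1+\eta)\|z\|^2-(1-\eta)\|v\|^2\big)\le Q .
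\]

\smallskip
\noindent\textit{Step 2: $E(t,b)\le\int_t^bQ$ for all $t<b_*$ and $b\in P(t)$.}
The functions $\bar w(\cdot,b)$ are rational between jumps. So there is a finite set $P'\supset P$ such that $P(t)$ equals a fixed set $P_J$ on each component $J=(t_-,t_+)$ of $(-\infty,b_*)\setminus P'$. We argue by induction on $J$ from right to left, assuming the claim for $t_+\le t<b_*$.

Let $b\in P_J$. Either $b=t_+$ and $E(t,b)\to0$ as $t\to t_+$, or $b>t_+$ and $b\in P(t_+)$ by continuity. In both cases, integrating Step 1 over $(t,t_+)$ gives the claim for $t\in J$. If $t_-$ is finite, continuity shows that $P_J\subset P(t_-)$ and that the claim holds for $t=t_-$ and $b\in P_J$.

It remains to consider $b\in P(t_-)\setminus P_J$. Pick $b_0\in P_J$ and let $s=w^*(t_-)$. As $\bar w(t_-,b)=\bar w(t_-,b_0)=s$, the mean of $w$ between $b$ and $b_0$ equals $s$. Suppose that $b<b_0$. For $t\in J$ we have $\bar w(t_-,t)\le s$, hence $\bar w(t,b)\ge s=\bar w(b,b_0)$, hence $\bar w(t,b)\ge\bar w(t,b_0)$. This gives $b\in P_J$, a contradiction. So $b>b_0$. Since $\bar w(t_-,b')\le s$ for all $b'>b_0$, we have $w^*(b_0)=s$ and $b\in P(b_0)$. By the Cauchy--Schwarz inequality,
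\[
D(t_-,b)\le D(t_-,b_0)+D(b_0,b).
\]
We multiply by $s^\beta$ and use the claim for the pairs $(t_-,b_0)$ and $(b_0,b)$.

\smallskip
\noindent\textit{Step 3: conclusion.}
For $t$ sufficiently negative, $b_*\in P(t)$, and $u$ and $f$ vanish on $(-\infty,t]$. Thus $\int_\R Q=\int_t^{b_*}Q\ge E(t,b_*)\ge0$.
\end{proof}

\subsection{The $L^p$ bound}

\begin{lem}[An elementary inequality]\label{lem:elem}
Let $0<\gamma<1$ and $r=1/\gamma$. For $0\le y\le1$,
\[
\varphi(y):=\Big(\frac{y}{1-\gamma}\Big)^r-\Big(\frac{1+\gamma}{2-y}\Big)^r-\frac{2(y-1+\gamma)}{1-\gamma^2}\ge0 .
\]
\end{lem}

\begin{proof}
At $y_0=1-\gamma$ we have $\varphi=\varphi'=0$ and $\varphi''=r^2\big(\frac1{1-\gamma}-\frac1{1+\gamma}\big)>0$. The set $\{\varphi''>0\}\subset(0,1)$ is a superlevel set of $y^{r-2}(2-y)^{r+2}$, whose derivative has the sign of $r-2-ry$. It is therefore an interval containing $y_0$. On this interval $\varphi\ge0$, and $\varphi$ is concave on either side of it. So it suffices to check $y=0$ and $y=1$.

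First, $\varphi(0)=\frac{2}{1+\gamma}-(\frac{1+\gamma}{2})^r>0$. Next, the function
\[
L(x)=x^{x/(x-1)}=e\cdot\exp\int_0^1\log(1-s+sx)\dd s
\]
is concave on $[0,\infty)$, being a multiple of a geometric mean of affine functions, and $L(0)=1$. Hence $\ell(x)=(L(x)-1)/x=x^{1/(x-1)}-1/x$ is non-increasing, and $\varphi(1)=\ell(1-\gamma)-\ell(1+\gamma)\ge0$.
\end{proof}

\begin{prop}[Maximal regularity constant]\label{prop:Lp}
For $1<p<\infty$, we have $k_p\|\cT f\|_p\le\|f\|_p$.
\end{prop}

\begin{proof}
By duality we may assume $p>2$. Let $\gamma=\gamma_p$, so that $r=1/\gamma$ is the conjugate exponent of $p/2$. Let $w\ge0$ be a step function with compact support and $y=w/w^*$. For regular $f$, Lemma \ref{lem:key} with $\beta=1$ gives
\[
\int\|\cT f\|^2w\le\int\|f\|^2\frac{w^*}{2-y}\le\|f\|_p^2\,\Big\|\frac{w^*}{2-y}\Big\|_r .
\]
Integrating \eqref{eq:riesz} against $s^{r-2}\dd s$ yields $\int(w^*)^r(y-1+\gamma)=0$. So the inequality $\int(w^*)^r\varphi(y)\ge0$ reads
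\[
(1-\gamma^2)\Big\|\frac{w^*}{2-y}\Big\|_r\le\|w\|_r .
\]
We conclude by taking the supremum over $w$ with $\|w\|_r=1$.
\end{proof}

\subsection{Power weights}

Boundedness of $\cT$ with power weights is known \cite{PS}, but we need the constant. The computation is of the type used for the hydrogen uncertainty principle.

\begin{lem}[Power weights]\label{lem:power}
Let $0<\alpha<1$, $\vartheta=\alpha/(2-\alpha)$ and $f\in L^2(\R;H)$. Then
\begin{align}
(1-\vartheta^2)\int_0^\infty\|\cT f\|^2t^\alpha\dd t&\le\int_0^\infty\|f\|^2t^\alpha\dd t&&\text{if $f=0$ on $(-\infty,0)$},\label{eq:pow1}\\
(1-\vartheta^2)\int_{-\infty}^b\frac{\|\cT f\|^2}{(b-t)^{\alpha}}\dd t&\le\int_{-\infty}^b\frac{\|f\|^2}{(b-t)^{\alpha}}\dd t&&\text{for all $b\in\R$}.\label{eq:pow2}
\end{align}
\end{lem}

\begin{proof}
The second inequality follows from the first by time reversal and duality. For the first, we may take $f$ regular and supported in $(0,\infty)$. With the notation \eqref{eq:reg}, let $e=S^{-1}\partial_tu$ and $d=t^{-1}S^{-1}u$. Write $(\cdot,\cdot)$ and $|\cdot|$ for the inner product and the norm of $L^2((0,\infty),t^\alpha\mathrm dt;H)$. Integration by parts gives
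\[
2\re(e,d)=(1-\alpha)|d|^2,\qquad-2\re(e,v)=\alpha\,(d,v).
\]
By the first identity, $|(1-\alpha)d-e|=|e|$. By the second,
\[
-\re(e,v)=\vartheta\re\big((1-\alpha)d-e,v\big)\le\vartheta|e||v| .
\]
Hence $|f|^2=|v+e|^2\ge|v|^2-2\vartheta|e||v|+|e|^2\ge(1-\vartheta^2)|v|^2$.
\end{proof}

\section{Abstract parabolic equations}\label{sec:par}

\subsection{Setup}

Let $m=M$ in the general case and $m=\sqrt{M\nu}$ in the symmetric case. Put
\[
c=m/\theta,\qquad k=\sqrt{1-\theta^2},\qquad K(t)=1-A(t)/c .
\]
Then $\|K(t)\|\le k$. In the general case this follows from
\begin{equation}\label{eq:cA}
\|c-A(t)\|^2\le(c-\nu)^2+M^2-\nu^2,
\end{equation}
which is valid for every $c>0$. In the symmetric case, $c=(M+\nu)/2$ and $ck=(M-\nu)/2$.

In this section, $\cT$ is built from $\sqrt c\,S$ instead of $S$. This does not change the estimates of Section \ref{sec:heat}. Observe that $k<k_p$ exactly when $p_-<p<p_+$, and that $\vartheta=\theta$ in Lemma \ref{lem:power} when $\alpha=2\mu$. We shall also use the pointwise bound
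\begin{equation}\label{eq:G}
\|Kv+f/c\|^2\le k^2\|v\|^2+C\|f\|(\|f\|+\|v\|).
\end{equation}

\begin{lem}[Reduction to the heat operator]\label{lem:red}
Let $1<p<\infty$ and $f,v\in L^p(I;H)$. Then $u=S^{-1}v$ is a weak solution with data $(Sf,0)$ if and only if $v=\cT(Kv+f/c)$ on $I$. In this case, if $\tau\in I$ and $G=\one_{(0,\tau)}(Kv+f/c)$, then $\cT G$ equals $v$ for $t<\tau$ and $Se^{-c(t-\tau)S^2}u(\tau)$ for $t>\tau$.
\end{lem}

\begin{proof}
The equation reads $\partial_tu+cS^2u=cS(Kv+f/c)$. It holds if and only if it holds after applying each $P_n$. It is then an ordinary differential equation with a bounded operator, and Duhamel's formula gives both assertions.
\end{proof}

\subsection{Existence and uniqueness results}

\subsubsection{The unweighted case}\label{sec:unw}

Let $p_-<p<p_+$. By Proposition \ref{prop:Lp}, the series
\[
\cR=c^{-1}\sum_{j\ge0}(\cT K)^j\cT
\]
converges in operator norm on $L^p(I;H)$. By Lemma \ref{lem:red}, $u=S^{-1}\cR f$ is the unique solution in $L^p(I;V)$ with data $(Sf,0)$. The operator $\cR$ is causal and does not depend on $p$. By \eqref{eq:pow1}, for $f\in L^2(I;H)$,
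\begin{equation}\label{eq:Rw}
\int_I\|\cR f\|^2t^\alpha\dd t\le C\int_I\|f\|^2t^\alpha\dd t,\qquad0<\alpha<2\mu .
\end{equation}
None of these bounds depends on $S$ or $\fT$.

Lemma \ref{lem:red} holds for any $c>0$, so
\[
\big(ck_p-\sup\nolimits_t\|c-A(t)\|\big)\|Su\|_p\le\|f\|_p .
\]
In the symmetric case, this is the estimate of Theorem \ref{thm:const}(2) with our choice of $c$. In the general case we use \eqref{eq:cA} with $c=\nu+\sqrt{M^2-\nu^2}\,k_p/\gamma_p$, or let $c\to\infty$ if $p=2$.

\subsubsection{Uniqueness up to the endpoints}

At the endpoints, the weighted estimates for $\cT K$ have constant exactly $1$. We gain by continuing the solution with the heat flow.

\begin{prop}[Uniqueness at the critical exponent]\label{prop:uniq}
If $u$ is a weak solution with zero data and $Su\in L^{p_-}(I;H)$, then $u=0$.
\end{prop}

\begin{proof}
Write $p=p_-$. Fix $\tau\in I$ and let $G=\one_{(0,\tau)}KSu$ and $v=\cT G\in L^p(\R;H)$. By Lemma \ref{lem:red}, $\|G\|\le k\one_{(0,\tau)}\|v\|$.

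Let $w=\|v\|^p+e^{-|t|}$. In this proof, $w^*$ is the maximal function formed with intervals to the left of $t$. Put $\eta=\theta(1-w/w^*)$ and $W=(1-\eta)(w^*)^\theta$. Then $(1-\theta)w^\theta\le W<\infty$ almost everywhere. Since $2-p\theta=p$, the function $\|v\|^2/W$ is integrable.

Let $\phi=\one_{E_N}v/W$, where $E_N=\{|t|\le N,\ w^*\le N\}$. This is a bounded function. Apply Lemma \ref{lem:key}, with time reversed and $\beta=\theta$, to $\min(w,n)$. Let $n\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. As $k^2\le(1-\eta)(1+\eta)$, we get
\[
k^2\int\|\cT^\star\phi\|^2W\le\int\|\phi\|^2W .
\]
Consequently
\[
\int_{E_N}\frac{\|v\|^2}{W}=\int\langle G,\cT^\star\phi\rangle\le\Big(\int_0^\tau\frac{\|v\|^2}{W}\Big)^{1/2}\Big(\int_{E_N}\frac{\|v\|^2}{W}\Big)^{1/2}.
\]
Letting $N\to\infty$ gives $\int_\R\|v\|^2/W\le\int_0^\tau\|v\|^2/W<\infty$. So $v(t)=Se^{-c(t-\tau)S^2}u(\tau)$ vanishes for $t>\tau$, and $u(\tau)=0$.
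\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}(1)]
Let $u$ have zero data and $Su\in X^{p,\sigma}$, with $p\ge p_-$ and $\sigma\ge-2\mu$. By H\"older's inequality,
\[
\|S^{-1}u(t)\|\le M\int_0^t\|Su\|\dd s=o\big(t^{\frac{1+\sigma}2}\big)=o\big(t^{\frac12-\mu}\big)\qquad(t\to0).
\]
Fix a smooth $\chi$ with $\chi=0$ on $(-\infty,1/2]$ and $\chi=1$ on $[1,\infty)$. The function $u_\eps=\chi(t/\eps)u$ has data $(Sf_\eps,0)$, where $f_\eps=\eps^{-1}\chi'(t/\eps)S^{-1}u$ is bounded, is supported in $[\eps/2,\eps]$ and satisfies $\|f_\eps\|_2^2=o(\eps^{-2\mu})$. As $Su_\eps\in L^{p_-}(I;H)$, Proposition \ref{prop:uniq} shows that $Su_\eps=\cR f_\eps$. In particular $\|Su_\eps\|_2\le C\|f_\eps\|_2$.

Let $\tau\in I$ and $\eps<\tau$. Apply \eqref{eq:pow1} with $\alpha=2\mu$ to $\one_{(0,\tau)}(KSu_\eps+f_\eps/c)$, and use Lemma \ref{lem:red} and \eqref{eq:G}. The finite term $k^2\int_0^\tau\|Su_\eps\|^2t^{2\mu}\dd t$ cancels, and there remains
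\[
k^2\int_\tau^\infty\|Se^{-c(t-\tau)S^2}u(\tau)\|^2t^{2\mu}\dd t\le C\eps^{2\mu}\|f_\eps\|_2^2 .
\]
The right-hand side tends to $0$ with $\eps$. Hence $u(\tau)=0$.
\end{proof}

\subsubsection{Existence in the weighted classes}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:main}(2)]
Uniqueness has just been proved. Extend $A(t)$ by $\nu$ for $t>\fT$, so that $\cR$ is defined on $(0,\infty)$. Choose $\alpha$ with $\max(0,-\sigma)<\alpha<2\mu$. Let $I_j=(2^j,2^{j+1})$ and $[f]_j=(2^{-j}\int_{I_j}\|f\|^p)^{1/p}$. We claim that if $f$ is supported in $I_i$, then
\begin{equation}\label{eq:off}
[\cR f]_j\le C\,2^{-(j-i)\frac{1+\alpha}{2}}[f]_i,\qquad j\ge i .
\end{equation}
For $j<i$ the left-hand side vanishes.

Replacing $t$ by $2^it$ and $S$ by $2^{i/2}S$, we may assume $i=0$ and $[f]_0=1$. Let $Su=\cR f$. The $L^p$ bound gives \eqref{eq:off} for $j=0,1$, and with the equation it gives $\|S^{-1}u(t)\|\le C$ for $t\le4$. Thus $\chi(t/4)u$ has data $(S\tilde f,0)$, with $\|\tilde f(t)\|\le C$ and $\tilde f$ supported in $[2,4]$. By \eqref{eq:Rw}, $\int_4^\infty\|Su\|^2t^\alpha\dd t\le C$. The equation and the Cauchy--Schwarz inequality now give
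\[
\|S^{-1}u(t)\|\le Ct^{\frac{1-\alpha}2},\qquad t\ge1 .
\]
For $j\ge2$, it follows that $\chi(2^{-j}t)u$ has data $(S\tilde f_j,0)$, with $\tilde f_j$ supported in $\bar I_{j-1}$ and bounded by $C2^{-j(1+\alpha)/2}$. The $L^p$ bound yields \eqref{eq:off}.

The norm $\|f\|_{p,\sigma}$ is comparable to the $\ell^p$ norm of $2^{j(1-\sigma)/2}[f]_j$, and by \eqref{eq:off},
\[
2^{j\frac{1-\sigma}2}[\cR(\one_{I_i}f)]_j\le C\,\one_{j\ge i}\,2^{-(j-i)\frac{\alpha+\sigma}2}\,2^{i\frac{1-\sigma}2}[f]_i .
\]
Since $\alpha+\sigma>0$, Young's inequality shows that $\sum_i\cR(\one_{I_i}f)$ converges in $X^{p,\sigma}$ to some $v$ with $\|v\|_{p,\sigma}\le C\|f\|_{p,\sigma}$. As $X^{p,\sigma}$ embeds in $L^1(I;H)$, the function $S^{-1}v$ is a weak solution with data $(Sf,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and Corollary \ref{cor:data}]
Given $u_0$, we obtain $u-u_0$ by solving with data $(S(1-A)Su_0,0)$. The converse is symmetric, since the heat operator satisfies \eqref{eq:ell} with the constants $M/\nu$ and $1$, which give the same $\theta$.

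For the corollary, we estimate $Su_0$ by Duhamel's formula. The term $Sf$ is covered by part (2) of the theorem, $\psi$ by the definition of $Y^{p,\sigma}$, and $h$ by Minkowski's inequality. For $g$, we use $\|S^{1+\beta}e^{-tS^2}\|\le Ct^{-(1+\beta)/2}$ and the Hardy--Littlewood--Sobolev inequality.
\end{proof}

\subsubsection{The upper endpoint}

\begin{proof}[Proof of the weak type estimate in Theorem \ref{thm:weak}]
Let $v=\cR f$. It belongs to $L^q(I;H)$ for all $q<p_+$. Hence $h=\|f\|(\|f\|+\|v\|)$ belongs to $L^s(I)$ for some $s>p_+/2$, that is, with $\theta s'<1$.

Let $E\subset I$ be measurable. Apply Lemma \ref{lem:key} to $Kv+f/c$ with $w=\one_E$ and $\beta=\theta$, and use \eqref{eq:G}. We have
\[
1-\eta-\frac{k^2}{1+\eta}=\frac{\theta^2-\eta^2}{1+\eta}\ge0,
\]
while $w^*=1$ and $\eta=0$ almost everywhere on $E$. Therefore
\[
\theta^2\int_E\|v\|^2\le C\int_Ih\,(w^*)^\theta\le C\|h\|_s\Big(\int_I(w^*)^{\theta s'}\Big)^{1/s'}\le C'\|h\|_s|E|^\theta .
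\]
The last step uses $|\{w^*>\lambda\}|\le|E|/\lambda$ and $\theta s'<1$. The choice $E=\{\|v\|>\lambda\}$ gives $\lambda^2|E|^{1-\theta}\le C''\|f\|_r^2$, which is the claim since $1-\theta=2/p_+$.
\end{proof}

\subsection{Fundamental solution}

\begin{proof}[Proof of the positive statements in Theorem \ref{thm:fund}]
For (1), passing to adjoints and translating, it suffices to treat $s=s'=0$. Let $\|\psi\|=1$, $u=\Gamma(\cdot,0)\psi$ and $0<\tau<b\le\fT$. Define
\[
\tilde u(t)=e^{ctS^2}\psi\ \ (t<0),\qquad\tilde u(t)=u(t)\ \ (0\le t\le\tau),\qquad\tilde u(t)=e^{-c(t-\tau)S^2}u(\tau)\ \ (t>\tau).
\]
Then $v=S\tilde u\in L^2(\R;H)$ and $v=\cT G$, where $G$ equals $2v$, $Kv$ and $0$ on these three intervals. We apply \eqref{eq:pow2} with $\alpha=2\mu$. The integrals over $(0,\tau)$ are finite and can be cancelled, because $\|K\|\le k$. Since $\int_{-\infty}^0\|v\|^2=1/(2c)$, we obtain
\[
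N^2:=\int_\tau^b\|v\|^2\dd t\le\frac{2}{ck^2}\Big(\frac{b-\tau}{\tau}\Big)^{2\mu}.
\]
As $(1-x)^2\le1-x^2$ on $[0,1]$, the spectral theorem gives
\[
\|\tilde u(b)-u(\tau)\|^2\le\|u(\tau)\|^2-\|\tilde u(b)\|^2=2cN^2 .
\]
On $(\tau,b)$, the difference $u-\tilde u$ starts from $0$ and has source $S(c-A)v$. The energy equality gives $\|u(b)-\tilde u(b)\|\le CN$. Hence $\|u(b)-u(\tau)\|\le CN$, as required.

The formula in (2) holds for $f\in L^2(I;H)$ by \cite[Theorem 2.9]{AB}. The function $\Gamma(t,\cdot)^\star\phi-\phi$ solves the backward problem with zero final value and a source in $L^\infty(V^\star)$. Since $p_-<p'<p_+$, it belongs to $L^{p'}((0,t);V)$ by Section \ref{sec:unw}. So both sides are continuous in $f\in L^p(I;H)$, and we conclude by density.
\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{A staircase construction}

In this subsection and the next, $H=L^2(0,1)$ and $S^2$ is the Dirichlet Laplacian. Thus $V=H^1_0(0,1)$, $\|Su\|=\|\partial_xu\|$, and $\partial_x:H\to V^\star$ is a contraction.

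\begin{prop}[Extremal equations]\label{prop:stair}
Let $1<p<\infty$, $p\ne2$ and $\rho>0$. Let $\Lambda$ be one of the two-point sets $\{\rho(\gamma_p\pm ik_p)\}$ and $\{\rho(1\pm k_p)\}$. There is a measurable $a:I\times(0,1)\to\Lambda$ with the following properties for $\cB=-\partial_xa\,\partial_x$. All functions below vanish for $t$ outside a fixed compact subset of $I$.
\begin{enumerate}
\item There are weak solutions $u_N\in L^p(I;V)$ with data $(Sf_N,0)$ such that $\|Su_N\|_p\to\infty$ and $\sup_N\|f_N\|_p<\infty$.
\item There is a weak solution $u$ with data $(Sf,0)$ such that $f\in L^r(I;H)$ for all $r<\infty$, while $Su\in L^r(I;H)$ if and only if $r<p$.
\end{enumerate}
\end{prop}

Let $\gamma=1-2/p$, with its sign. Dilating time, and reversing it if $\gamma<0$, we may replace $\Lambda$ by $\{a_1,a_2\}$, where
\[
a_{1,2}=\gamma\pm ik_p\quad\text{(complex case)},\qquad a_{1,2}=(1\pm k_p)/\gamma\quad\text{(real case)}.
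\]
The construction alternates two operations. Fast oscillation in $t$ splits the flux and keeps the gradient. Fast oscillation in $x$ splits the gradient and keeps the flux. The next lemma provides the successive quotients of flux by gradient.

\begin{lem}[The steps]\label{lem:steps}
There are $n_0\ge2$ and a bounded family of non-zero complex numbers $z_{n,j}$, $n\ge n_0$, $j\in\{1,2\}$, with the following property. For given $n$ and $j$, define $z'_{n,j}$ and $\xi_1,\xi_2$ by
\[
z_{n,j}=\tfrac1na_j+\big(1-\tfrac1n\big)z'_{n,j},\qquad\xi_l=z'_{n,j}/z_{n+1,l}.
\]
Then there are $\pi_1,\pi_2\ge0$ with $\pi_1+\pi_2=1$ and
\[
\pi_1\xi_1+\pi_2\xi_2=1,\qquad\pi_1|\xi_1|^2+\pi_2|\xi_2|^2=1+\frac{1-\gamma}{n}+O(n^{-2}).
\]
\end{lem}

\begin{proof}
In the real case, take $z_{n,j}=z_j=(1+a_j)/(1+\gamma)$. Then
\[
z_j-\frac1\gamma=\pm\frac{k_p}{\gamma(1+\gamma)},\qquad z_1z_2=\frac{2}{\gamma(1+\gamma)},\qquad z'_{n,j}-\frac1\gamma=\Big(1-\frac{\gamma}{n-1}\Big)\Big(z_j-\frac1\gamma\Big).
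\]
It follows that
\[
(\xi_1-1)(1-\xi_2)=\frac{1-\gamma}{n-1}\Big(1-\frac{\gamma}{2(n-1)}\Big)>0 .
\]
So $1$ lies between $\xi_1$ and $\xi_2$, and this product is the variance of the probability on $\{\xi_1,\xi_2\}$ with mean $1$.

In the complex case, take $z_{n,1}=1+iy_n$ and $z_{n,2}=1-iy_n$. By conjugation it suffices to consider $z'=z'_{n,1}$. We have $\re z'=1+\frac{1-\gamma}{n-1}>1$. Set $y_{n_0}=0$ and define $y_{n+1}>0$ by
\[
1+y_{n+1}^2=|z'|^2/\re z' .
\]
Then $1/z'$ has the same real part as the conjugate numbers $1/z_{n+1,1}$ and $1/z_{n+1,2}$, and a smaller modulus. So it is a convex combination of them. Moreover $|\xi_1|^2=|\xi_2|^2=\re z'$.

It remains to bound $y_n$. Write $y_n=\zeta_n\sqrt{(1-\gamma)/(1+\gamma)}$, $\delta_n=1-\zeta_n^2$ and $\eps=1/n$. The recursion becomes
\[
\delta_{n+1}=\delta_n-\frac{\eps(1+\gamma)(1-\zeta_n)^2+\eps^2(1+\gamma\delta_n)}{(1-\eps)(1-\gamma\eps)} .
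\]
If $\delta_n\ge0$, then $0\le1-\zeta_n\le\delta_n\le1$, so $\delta_{n+1}\ge\delta_n-8\delta_n^2/n-8/n^2$. For $n\ge16$ the right-hand side increases with $\delta_n\in[0,1]$. Thus $\delta_n\ge n^{-1/2}$ implies
\[
\delta_{n+1}\ge n^{-1/2}-16n^{-2}\ge(n+1)^{-1/2},
\]
provided $n_0$ is large. Since $\delta_{n_0}=1$, we get $\zeta_n\le1$ for all $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stair}]
\textit{Step 1: gradients and fluxes.}
For $n\ge n_0$ we construct step functions $v_n:(0,1)\to\mathbb C$ and $j_n:(0,1)\to\{1,2\}$, and finite unions of intervals $J_n\subset I$. We write $\alpha_n=a_{j_n}$ and $\Psi_n=z_{n,j_n}v_n$. We start with $v_{n_0}=j_{n_0}=1$ and an interval $J_{n_0}\Subset I$.

Cut each interval on which $(v_n,j_n)$ is constant into short pieces. Cut each piece into two parts, in the proportions $\pi_1,\pi_2$ of Lemma \ref{lem:steps} with $j=j_n$. On the $l$-th part, set $j_{n+1}=l$ and $v_{n+1}=\xi_lv_n$. Then $\Psi_{n+1}=z'_{n,j_n}v_n$, so that
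\begin{equation}\label{eq:split}
\Psi_n=\tfrac1n\alpha_nv_n+\big(1-\tfrac1n\big)\Psi_{n+1}.
\end{equation}
Put $d_n=v_{n+1}-v_n$ and $e_n=\Psi_{n+1}-\alpha_nv_n$. Neither $e_n$ nor $\|d_n\|$ depends on the length of the pieces. As $d_n$ has mean zero on each piece, $D_n(x)=\int_0^xd_n$ belongs to $V$, and it is uniformly small when the pieces are short.

Similarly, cut $J_n$ into short intervals, and let $J_{n+1}$ consist of a subinterval of relative length $1-1/n$ in each of them. Put $r_n=\one_{J_{n+1}}-(1-\frac1n)\one_{J_n}$. Then $R_n(t)=\int_0^tr_n$ vanishes outside $J_n$, and it is uniformly small when the intervals are short.

Whatever the lengths, Lemma \ref{lem:steps} gives
\begin{equation}\label{eq:sizes}
\|\Psi_n\|\lesssim\|v_n\|\simeq n^{\frac{1-\gamma}2}=n^{1/p},\qquad|J_n|\simeq n^{-1},\qquad|J_n\setminus J_{n+1}|\simeq n^{-2}.
\end{equation}
Define functions of $(t,x)$ by
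\[
\mathbf v_N=\sum_{n_0\le n<N}\one_{J_n\setminus J_{n+1}}v_n+\one_{J_N}v_N,\qquad
\mathbf\Psi_N=\sum_{n_0\le n<N}\one_{J_n\setminus J_{n+1}}\alpha_nv_n+\one_{J_N}\Psi_N .
\]
Then $\mathbf v_{n+1}-\mathbf v_n=\one_{J_{n+1}}d_n$ and, by \eqref{eq:split}, $\mathbf\Psi_{n+1}-\mathbf\Psi_n=r_ne_n$.

\smallskip
\noindent\textit{Step 2: choice of the scales.}
For $\tilde e_n\in C_c^\infty(0,1)$ and $\chi_n\in C_c^\infty(I)$, set
\[
U_n=R_n(t)\tilde e_n'(x)+\chi_n(t)D_n(x),\qquad\Theta_n=r_n(t)\tilde e_n(x)+\chi_n'(t)\int_0^xD_n .
\]
Then $\partial_tU_n=\partial_x\Theta_n$, and
\begin{align*}
\partial_xU_n-\one_{J_{n+1}}d_n&=R_n\tilde e_n''+(\chi_n-\one_{J_{n+1}})d_n,\\
\Theta_n-r_ne_n&=r_n(\tilde e_n-e_n)+\chi_n'\int_0^xD_n .
\end{align*}
We choose, in this order, $\tilde e_n$ close to $e_n$, the subdivision of $J_n$, $\chi_n$ close to $\one_{J_{n+1}}$, and the subdivision of $(0,1)$. In this way, each of the four terms on the right has norm at most $2^{-n}$ in $L^n(I;H)$. We keep the supports of all $\chi_n$ in a fixed compact subset of $I$.

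\smallskip
\noindent\textit{Step 3: conclusion.}
Let $u_N=\sum_{n_0\le n<N}U_n$. Since $\mathbf v_{n_0}$ and $\mathbf\Psi_{n_0}$ are bounded,
\[
\partial_xu_N=\mathbf v_N+g_N,\qquad\partial_tu_N=\partial_x(\mathbf\Psi_N+h_N),
\]
where $g_N$ and $h_N$ converge in $L^r(I;H)$ for every $r<\infty$. Let $a(t,x)=\alpha_n(x)$ for $t\in J_n\setminus J_{n+1}$, and $a=a_1$ elsewhere. Then
\[
\partial_tu_N-\partial_x(a\,\partial_xu_N)=\partial_x\big(h_N-ag_N+(\mathbf\Psi_N-a\mathbf v_N)\big).
\]
The function $\mathbf\Psi_N-a\mathbf v_N$ vanishes for $t\notin J_N$. By \eqref{eq:sizes}, it is bounded in $L^p(I;H)$ and tends to $0$ in $L^1(I;H)$. Also
\[
\|\mathbf v_N\|_r^r\simeq\sum_{n_0\le n<N}n^{r/p-2}+N^{r/p-1}.
\]
For $r=p$ this tends to infinity, which proves (1). By \eqref{eq:sizes} again, $\mathbf v_N$ converges in $L^r(I;H)$ for $r<p$ to a limit that is not in $L^p(I;H)$. So $u=\lim u_N$ satisfies (2).
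\end{proof}

\subsection{Optimality of $p_\pm$ and of the constants}

At $p=p_\pm$ we have $\gamma_p=\theta$ and $k_p=k$. So Proposition \ref{prop:stair} applies with
\begin{equation}\label{eq:values}
\Lambda=\big\{\nu\pm i\sqrt{M^2-\nu^2}\big\}\ \text{ (general case)},\qquad\Lambda=\{M,\nu\}\ \text{ (symmetric case)},
\end{equation}
and \eqref{eq:ell} holds. For functions vanishing on a fixed neighbourhood of $t=0$, the norms of $X^{p,\sigma}$ and $L^p(I;H)$ are equivalent.

Take first the exponent $p_-$. With $u$ and $f$ as in part (2) of the proposition, $u-S^{-1}\cR f$ has zero data, vanishes near $t=0$, and belongs to $L^p(I;V)$ for all $p<p_-$. It is not zero, because $\cR f\in L^2(I;H)$ and $Su\notin L^2(I;H)$. So uniqueness fails for all $p<p_-$ and all $\sigma$. Unique solvability in $X^{p_-,\sigma}$ would imply an a priori estimate by the closed graph theorem, and part (1) of the proposition excludes this.

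Take next the exponent $p_+$. Part (2) of the proposition gives the example in Theorem \ref{thm:weak}. If $p\ge p_+$ and $\sigma>-2\mu$, then $X^{p,\sigma}\subset X^{2,-2\mu}$, which is a uniqueness class. So the source of this example has no solution with $Su\in X^{p,\sigma}$.

Now let $p_-<p<p_+$ and $p\ne2$. Apply the proposition with the complex set and $\rho=\nu\gamma_p+k_p\sqrt{M^2-\nu^2}$ in the general case, and with the real set and $\rho=(M+\nu)/2$ in the symmetric case. Each of the two values of $a$ is at distance $\nu_p$ from the corresponding value in \eqref{eq:values}. After replacing the former by the latter, $u_N$ has data $(S\tilde f_N,0)$ with
\[
\|\tilde f_N\|_p\le\nu_p\|Su_N\|_p+O(1).
\]
Hence $\nu_p$ is optimal. For any $p\ne2$, replacing the values $1\pm k_p$ by $1$ shows in the same way that the norm of $\cT$ is at least $1/k_p$. For $p=2$, both assertions follow by taking a constant coefficient and $u=\phi(t)\sin(n\pi x)$, with $\phi\in C_c^\infty(I)$ and $n\to\infty$. This completes the proofs of Theorems \ref{thm:const} and \ref{thm:weak}.

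\subsection{Optimality of $\mu$}

Let $v\neq0$ and $\Psi$ be vectors in $H$ with $\langle\Psi,v\rangle$ real. Suppose that
\begin{equation}\label{eq:incl}
\begin{aligned}
&\|\Psi\|\le M\|v\|\ \text{ and }\ \langle\Psi,v\rangle\ge\nu\|v\|^2&&\text{(general case)},\\
&\|\Psi-cv\|\le ck\|v\|&&\text{(symmetric case)}.
\end{aligned}
\end{equation}
Then $\Psi=Av$ for an operator $A$ of the required class, depending measurably on $(v,\Psi)$. In the general case, write $\Psi=\alpha v+n$ with $n\perp v$, and take
\[
A=\alpha+\|v\|^{-2}\big(\langle\cdot,v\rangle n-\langle\cdot,n\rangle v\big).
\]
The second term is skew-adjoint, so $\re A=\alpha$ and $\|A\|=\|\Psi\|/\|v\|$. In the symmetric case, take for $A-c$ the appropriate multiple of the reflection that exchanges the directions of $v$ and $\Psi-cv$.

Condition \eqref{eq:incl} holds with equality when
\begin{equation}\label{eq:gram}
\|\Psi\|=m\|v\|,\qquad\langle\Psi,v\rangle=m\theta\|v\|^2 .
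\end{equation}
Let $s=1-2\mu\in(0,1)$, so that $\theta=(1-s)/(1+s)$. We use the probability on $(0,\infty)$ proportional to $x^{s-1}e^{-2x}\dd x$. It has mean $s/2$ and variance $s/4$. We denote its expectation by $\mathbb E$.

\subsubsection{The weight}

Let $H=L^2((0,\infty),\mathrm d\lambda/\lambda)$ and let $S_0$ be multiplication by $\lambda^{1/2}$. Put
\begin{equation}\label{eq:selfsim}
u(t,\lambda)=t^{-\mu}x^{1-\mu}e^{-x},\qquad x=m\lambda t .
\end{equation}
Let $v=S_0u$ and $\Psi=-S_0^{-1}\partial_tu=m\frac{x-s}{x}v$. Up to a common factor, $\|v\|^2$, $m^{-2}\|\Psi\|^2$ and $m^{-1}\langle\Psi,v\rangle$ are equal to
\[
\mathbb E\,x^2=\tfrac{s(1+s)}4,\qquad\mathbb E(x-s)^2=\tfrac{s(1+s)}4,\qquad\mathbb E\,x(x-s)=\tfrac{s(1-s)}4 .
\]
So \eqref{eq:gram} holds, and $\partial_tu+S_0A(t)S_0u=0$ for an admissible $A(t)$. Moreover $\|S_0^ju(t)\|=C_jt^{-\mu-j/2}$ for $j=-1,0,1$. By Remark \ref{rem:shift} with $\ell=1$, the function $U=e^{-Mt}u$ solves a homogeneous equation satisfying \eqref{eq:ell}, and on $I$,
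\[
\|SU(t)\|\simeq t^{-\frac12-\mu},\qquad\|S^{-1}U(t)\|\le Ct^{\frac12-\mu}.
\]
Thus $U$ is a non-zero weak solution with zero data, and $SU\in X^{p,\sigma}$ for all $p$ and all $\sigma<-2\mu$.

For $\sigma=-2\mu$ and $\eps>0$, we have $t^\eps SU\in X^{p,\sigma}$. The function $t^\eps U$ has data $(Sf,0)$ with $f=\eps t^{\eps-1}S^{-1}U$, so that $\|f\|_{p,\sigma}\le C\eps\|t^\eps SU\|_{p,\sigma}$. By the closed graph theorem, unique solvability fails. This completes the proof of Theorem \ref{thm:main}.

\subsubsection{The H\"older exponent}

Let $\theta<\theta'<1$, and let $\mu'$ and $s'$ correspond to $\theta'$. If $m'<m$ is close to $m$, then \eqref{eq:gram} with $(m',\theta')$ implies \eqref{eq:incl} with strict inequalities. Let $H=L^2((1,\infty),\mathrm d\lambda/\lambda)$, let $S$ be multiplication by $\lambda^{1/2}$, and put
\[
u(t,\lambda)=\lambda^{-\mu'}(\mu'+x)e^{-x},\qquad x=m'\lambda(\fT-t).
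\]
With $\xi=x-s'/2$, we have
\[
v=Su=\lambda^{s'/2}\big(\tfrac12+\xi\big)e^{-x},\qquad\Psi=-S^{-1}\partial_tu=m'\lambda^{s'/2}\big(\tfrac12-\xi\big)e^{-x}.
\]
For the probability with parameter $s'$, we have $\mathbb E(\frac12\pm\xi)^2=\frac{1+s'}4$ and $\mathbb E(\frac14-\xi^2)=\frac{1-s'}4$. Hence $\|\Psi\|/\|v\|\to m'$ and $\langle\Psi,v\rangle/\|v\|^2\to m'\theta'$ as $\fT-t\to0$. If $\fT$ is small, \eqref{eq:incl} therefore holds on $I$. Since $\|v(t)\|^2\simeq(\fT-t)^{-s'}$ is integrable, $u=\Gamma(\cdot,0)u(0)$ for an admissible family of forms. Changing variables from $\lambda$ to $x$ gives
\[
\|u(t)-u(\fT)\|\simeq(\fT-t)^{\mu'} .
\]
As $\mu'>\mu$ can be taken arbitrarily close to $\mu$, the proof of Theorem \ref{thm:fund} is complete.

\section{Three applications}

By Remark \ref{rem:shift}, the ranges of exponents above apply to the three classes of operators considered in \cite{AB}. In each of them, the Cauchy problem is well posed in $L^p(I;V)$ for $2M/(M+\nu)<p<2M/(M-\nu)$, and uniqueness also holds at the lower endpoint. The fundamental solution is locally H\"older continuous off the diagonal, in operator norm, with exponent $\nu/(M+\nu)$.
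\begin{enumerate}
\item \emph{Dirichlet problems.} Here $\cB=-\operatorname{div}_xA(t,x)\nabla_x$ and $V=H^1_0(\Omega)$ for an arbitrary open set $\Omega\subset\R^n$, with $|A\xi|\le M|\xi|$ and $\re A\xi\cdot\bar\xi\ge\nu|\xi|^2$. Systems are allowed. By Section \ref{sec:opt}, the range of $p$ is already optimal for scalar equations on an interval.
\item \emph{Integro-differential operators.} Here $V=W^{s,2}(\R^n)$ with $0<s<1$, and
\[
B_t(u,v)=\iint\mathcal K(t,x,y)\frac{(u(x)-u(y))\overline{(v(x)-v(y))}}{|x-y|^{n+2s}}\dd x\dd y,
\]
with $|\mathcal K|\le M$ and $\re\mathcal K\ge\nu$. One takes for $S_0$ a constant multiple of $(-\Delta)^{s/2}$.
\item \emph{Degenerate operators.} Here $\omega$ is an $A_2$ weight, $H=L^2_\omega(\R^n)$, $V=H^1_\omega(\R^n)$ and $\cB=-\omega^{-1}\operatorname{div}_xA(t,x)\nabla_x$, where $\omega^{-1}A$ is as in (1). The exponents do not depend on $\omega$.
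\end{enumerate}
Hermitian matrices and real kernels fall under the symmetric case, with its larger ranges.

\end{document}
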